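\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\fg}{\mathfrak{g}}
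\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Parallel spinors and stability of generalized Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Ricci-flat manifold with a parallel spinor is linearly stable, and the converse is a well-known conjecture. We consider both implications for generalized Ricci solitons, with spinors parallel for a connection with closed skew torsion, and show that both fail already on $S^3\times S^3$. This manifold carries Bismut--Hermitian--Einstein structures of arbitrarily large Morse index. It also carries linearly stable solitons, all of whose infinitesimal deformations are integrable, that have no parallel spinors. Using the deformed dilatino equation, we prove in every dimension that a parallel spinor bounds the Lichnerowicz operator from below by $-\lambda/4$, where $\lambda$ is the generalized Perelman functional. The bound is attained. In the Bismut--Hermitian--Einstein case we also show that the charge of an unstable mode under the canonical Killing field lies in an explicit interval.
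\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between supersymmetry and stability is one of the oldest themes shared by supergravity and Riemannian geometry. On a compact Ricci-flat manifold, a parallel spinor converts metric deformations into vector-valued spinors, and the Lichnerowicz Laplacian into the square of a Dirac operator \cite{Wang}. Dai, Wang and Wei \cite{DWW} deduced that such a manifold is linearly stable: the Hessian of Perelman's functional $\lambda$ is non-positive. The converse, that a stable compact Ricci-flat manifold has a parallel spinor on its universal cover, is a well-known conjecture \cite{Ach}.

In string theory the metric comes with a closed three-form $H$. The Levi-Civita connection is then replaced by the two connections $\nabla^\pm$ with torsion $\pm H$, and the Ricci flow by the generalized Ricci flow. Perelman's functional extends to pairs $(g,H)$ and is monotone along this flow \cite{OSW,GFS}. Its critical points are the generalized Ricci solitons. As in the torsion-free case, special holonomy produces critical points. This was shown for Bismut--Hermitian--Einstein (BHE) manifolds in \cite{GFJS}, and for strong torsion $\mathrm{G}_2$ and $\mathrm{Spin}(7)$ manifolds in \cite{KS}. The two statements above therefore have natural extensions, which we formulate as questions about a compact generalized Ricci soliton.
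\begin{enumerate}
\item[(Q1)] If it has a $\nabla^+$-parallel spinor, is it linearly stable?
\item[(Q2)] If it is simply connected and linearly stable, does it have a spinor parallel for $\nabla^+$ or $\nabla^-$?
\end{enumerate}

The available evidence pointed towards a positive answer to (Q1). Raffero and Vezzoni \cite{RV} studied the flow near Ricci-flat metrics with $H=0$. Lee \cite{Lee1,Lee2} computed the second variation of $\lambda$, showed that Bismut-flat manifolds are linearly stable, and proved a linear stability theorem for compact BHE manifolds in the setting of pluriclosed variations. Compact BHE manifolds with non-parallel torsion have entered the mathematical literature only since then \cite{ALL,PR}. To our knowledge, neither question has been decided for arbitrary variations of $(g,H)$.

Our starting point is the recent work of Brienza, Crisafio, Fino and Martelli \cite{BCFM}. They observed that on a compact BHE threefold the dilatino equation of supergravity holds once it is deformed by a real constant $\kappa$, and that the spinors are then charged under a canonical Killing field. They used this to reduce the geometry to four dimensions. We use it to control the second variation of $\lambda$.

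On the side of estimates, we first show that the deformed dilatino equation is automatic in every dimension. On a compact manifold, any $\nabla^+$-parallel spinor makes $(g,H)$ a soliton, and the dilatino operator acts on the parallel spinors with square $-\kappa^2=-\lambda/4$ (Theorem \ref{thm:dilatino}). The same constant enters the Weitzenb\"ock formula. In place of stability, it gives
\begin{equation}\label{eq:intro}
 L\geq-\kappa^2
\end{equation}
for the Lichnerowicz operator $L$ of the soliton (Theorem \ref{thm:bound}). On a BHE manifold the charge of the spinor gives more: an eigentensor of charge $q$ has eigenvalue at least $|q|(|q|-2\kappa)$ (Theorem \ref{thm:window}). Thus instabilities can only occur for $0<|q|<2\kappa$.

On the side of examples, we compute the whole spectrum of $L$ for a family of solitons on compact Lie groups (Theorem \ref{thm:spectrum}), and obtain a negative answer to both questions. On $S^3\times S^3$, with $[H]$ and $\lambda$ fixed, there are BHE structures of arbitrarily large Morse index, and one for which \eqref{eq:intro} is attained (Theorem \ref{thm:unstable}). In particular the theorem of \cite{Lee2} does not extend to all variations. On the other hand, every compact simply connected Lie group of rank at least two carries non-flat linearly stable solitons whose infinitesimal deformations are all integrable (Theorem \ref{thm:stable}). On $S^3\times S^3$ they can be chosen to have no parallel spinors, even locally (Corollary \ref{cor:Q2}).

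Several ingredients have a physical origin. Inequality \eqref{eq:intro} is a Breitenlohner--Freedman bound \cite{BF}, and its counterpart for Einstein manifolds with Killing spinors is in \cite{GHP}. Our metrics are the current--current deformations of Wess--Zumino--Witten models \cite{HS,GK,FR}, written in the language of \cite{SV}, and we do not claim that they are new. The most symmetric ones on $S^3\times S^3$ belong to the class studied in \cite{DGS,PR}. The spectrum in Theorem \ref{thm:spectrum} is the one suggested by the shift of conformal weights in those models; see \cite{EL} for related Kaluza--Klein computations. All our examples have $H\neq0$, so they do not decide the conjecture for Ricci-flat metrics.

\section{Generalized Ricci solitons}

In this section we fix conventions and recall the variational theory. Throughout, $(M,g)$ is a compact, connected, oriented Riemannian manifold and $H$ is a closed three-form. Repeated indices in an orthonormal frame $\{e_a\}$ are summed, and norms of tensors are taken over all indices. The two Bismut connections are
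\begin{equation}
 g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).
\end{equation}
We write $R^\pm_{ijkl}=g(R^\pm(e_i,e_j)e_k,e_l)$ and $\Rc^+_{ij}=R^+_{aija}$. Since $\dd H=0$, the Bianchi identities give \cite{IP,GFS}
\begin{equation}\label{eq:bianchi}
 R^+_{ijkl}=R^-_{klij},
 \qquad
 R^+_{abcd}\,e^b\wedge e^c\wedge e^d=2\nabla^+_{e_a}H.
\end{equation}
For a function $f$, with $\Delta=\tr\Hess$, set
\begin{align}
 \Rc_f&:=\Rc^++\nabla^+\dd f
 =\Rc-\tfrac14H^2+\Hess f-\tfrac12\bigl(\dd^*H+\iota_{\operatorname{grad}f}H\bigr),\\
 S_f&:=\operatorname{Scal}-\tfrac1{12}|H|^2+2\Delta f-|\dd f|^2.
\end{align}

\begin{definition}
The pair $(g,H)$ is a \emph{generalized Ricci soliton}, or simply a \emph{soliton}, if $\Rc_f=0$ for some function $f$.
\end{definition}

The generalized Perelman functional is
\begin{equation}
 \lambda(g,H)=\inf\Bigl\{\int_MS_f\,\ee^{-f}\dd V_g\ :\ \int_M\ee^{-f}\dd V_g=1\Bigr\}.
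\end{equation}
We use the following facts \cite{OSW}, \cite[Chapter 6]{GFS}. The infimum is attained by a unique function, which from now on is denoted by $f$, and $S_f=\lambda$ is constant. We put $\dd\mu=\ee^{-f}\dd V_g$, and take all $L^2$ products and adjoints with respect to $\mu$. A variation $\dot g=h$, $\dot H=\dd K$ is encoded in the two-tensor $\gamma=h-K$, and
\begin{equation}\label{eq:first}
 \dd\lambda(\gamma)=-\int_M\langle\Rc_f,\gamma\rangle\,\dd\mu.
\end{equation}
At a soliton, the trace of $\Rc_f=0$ gives $\lambda=\frac16\int_M|H|^2\dd\mu$.

For a vector field $V$, the tensor $\gamma=\nabla^+V^\flat$ corresponds to $h=\frac12\cL_Vg$ and $K=\frac12(\iota_VH-\dd V^\flat)$, so it is induced by diffeomorphisms. The same holds for the transpose of $\nabla^-V^\flat$. Sums of tensors of these two kinds are called \emph{trivial}.

\begin{lemma}\label{lem:gradient}
If $\Rc^+=-\nabla^+\theta$ for a one-form $\theta$, then $\Rc_f=0$. If moreover $\theta=\dd f'$, then $f-f'$ is constant.
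\end{lemma}

\begin{proof}
The tensor $\Rc_f=\nabla^+(\dd f-\theta)$ is trivial. Hence $0=\dd\lambda(\Rc_f)=-\|\Rc_f\|^2$ by \eqref{eq:first}. If $\theta=\dd f'$, this gives $\Hess(f-f')=0$.
\end{proof}

Let $\bn$ be the connection on two-tensors which acts as $\nabla^-$ on the first index and as $\nabla^+$ on the second. We call $\gamma$ \emph{divergence-free} if
\begin{equation}
 \bn_a\gamma_{aj}-f_a\gamma_{aj}=0,
 \qquad
 \bn_a\gamma_{ia}-f_a\gamma_{ia}=0,
\end{equation}
which means that $\gamma$ is orthogonal to all trivial tensors. The \emph{Lichnerowicz operator} of a soliton is
\begin{equation}
 L\gamma:=\bn^*\bn\gamma-2\mathring R\gamma,
 \qquad
 (\mathring R\gamma)_{ij}:=R^+_{iklj}\gamma_{kl}.
\end{equation}

\begin{theorem}[{\cite{Lee1}}]\label{thm:lee}
Let $(g,H)$ be a soliton. Every two-tensor is the sum of a trivial and a divergence-free one. Trivial tensors lie in the kernel of $\Hess\lambda$, and for divergence-free $\gamma$,
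\begin{equation}
 \Hess\lambda(\gamma,\gamma)=-\tfrac12\int_M\langle L\gamma,\gamma\rangle\,\dd\mu.
\end{equation}
\end{theorem}

\begin{definition}
The \emph{Morse index} of a soliton is the largest dimension of a space on which $\Hess\lambda$ is positive definite. The soliton is \emph{linearly stable} if its Morse index is zero. It is \emph{integrable} if every divergence-free tensor in the kernel of $\Hess\lambda$ is tangent to a curve of solitons.
\end{definition}

Finally, a Hermitian manifold is \emph{Bismut--Hermitian--Einstein} if the torsion $H$ of its Bismut connection $\nabla^+$ is closed, and $\nabla^+$ induces a flat connection on the canonical bundle.

\section{The dilatino operator}

\subsection{Spinors and the weighted Dirac operator}

As in \cite{BCFM}, we use the positive Clifford convention $\alpha\cdot\alpha=|\alpha|^2$. Real one-forms then act self-adjointly, and real three-forms skew-adjointly. The connection $\nabla^+$ lifts to spinors as $\nabla_X-\frac14\iota_XH\cdot$, with curvature $-\frac14R^+(\cdot,\cdot,e_c,e_d)\,e^c\cdot e^d\cdot$.

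We let $\cS$ denote any Hermitian Clifford module with connection which is locally the product of the spinor bundle and a flat unitary bundle. Its sections are again called spinors. This covers the case in which only the universal cover has a non-zero space $P$ of parallel spinors. Indeed, the bundle of linear maps from $P$ to the spinors of the cover descends to $M$, and its tautological section is parallel.

The \emph{dilatino operator} is the endomorphism
\begin{equation}
 \cA:=\tfrac12(\dd f-H)\cdot
\end{equation}
of $\cS$. Given a bundle $\mathcal E$ with a metric connection of curvature $F$, we define on $\cS\otimes\mathcal E$
\begin{equation}\label{eq:D}
 D:=e^a\cdot\nabla^+_{e_a}-\cA.
\end{equation}
The operator $\ee^{-f/2}D\,\ee^{f/2}$ is the Dirac operator of the connection with torsion $H/3$. Hence $D$ is skew-adjoint with respect to $\mu$. Bismut's Lichnerowicz formula \cite{Bi}, \cite[Theorem 6.2]{AF}, conjugated by $\ee^{f/2}$, reads
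\begin{equation}\label{eq:lich}
 -D^2=(\nabla^+)^*\nabla^++\tfrac14S_f-\tfrac12\,e^a\cdot e^b\cdot F(e_a,e_b).
\end{equation}

\subsection{The deformed dilatino equation}

In \cite{BCFM} the soliton equation is derived from the deformed dilatino equation. On a compact manifold, both follow from the existence of a parallel spinor.

\begin{theorem}\label{thm:dilatino}
Let $\epsilon\neq0$ be a $\nabla^+$-parallel spinor. Then $(g,H)$ is a soliton, the spinor $\cA\epsilon$ is parallel, and
\begin{equation}\label{eq:square}
 \cA^2\epsilon=D^2\epsilon=-\kappa^2\epsilon,
 \qquad
 \kappa:=\tfrac12\sqrt{\lambda}.
\end{equation}
Moreover, $\kappa=0$ if and only if $H=0$.
\end{theorem}

\begin{proof}
The curvature annihilates $\epsilon$, that is,
\begin{equation}\label{eq:integrability}
 R^+_{abcd}\,e^c\cdot e^d\cdot\epsilon=0.
\end{equation}
Multiply by $e^b$ and sum over $b$. By \eqref{eq:bianchi}, the terms of degree three add up to $2\nabla^+_{e_a}H$, and those of degree one add up to $2\Rc^+_{ad}e^d$. Thus
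\begin{equation}\label{eq:nablaH}
 \nabla^+_X(H\cdot\epsilon)=-\Rc^+(X,\cdot)\cdot\epsilon.
\end{equation}

Normalize $|\epsilon|=1$. The map $\alpha\mapsto\alpha\cdot\epsilon$ is a parallel isometric embedding of $T^*M$ in $\cS$, regarded as a real bundle. Let $\theta\cdot\epsilon$ be the orthogonal projection of $H\cdot\epsilon$ on its image. Projecting \eqref{eq:nablaH} gives $\nabla^+\theta=-\Rc^+$, so $\Rc_f=0$ by Lemma \ref{lem:gradient}. Using \eqref{eq:nablaH} once more,
\begin{equation}
 \nabla^+_X(\cA\epsilon)=\tfrac12\Rc_f(X,\cdot)\cdot\epsilon=0.
\end{equation}
On parallel spinors we have $D=-\cA$. Hence $\cA^2\epsilon=D^2\epsilon$, and this equals $-\frac14\lambda\epsilon$ by \eqref{eq:lich}. The last assertion follows from $\lambda=\frac16\int_M|H|^2\dd\mu$.
\end{proof}

\begin{remark}
Suppose that $M$ is even-dimensional, with chirality operator $\Gamma$, and that $\epsilon$ is chiral and $\kappa\neq0$. Then $\psi=\epsilon-\kappa^{-1}\Gamma\cA\epsilon$ is a non-zero solution of $\nabla^+\psi=0$ and $(\cA+\kappa\Gamma)\psi=0$. In dimension six, this is the system of \cite{BCFM}.
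\end{remark}

\section{Lower bounds for the Lichnerowicz operator}

\subsection{Arbitrary parallel spinors}

Fix a parallel spinor $\epsilon$ of unit norm. We take $\mathcal E=T^*M$, equipped with the connection $\nabla^-$. Following \cite{Wang,DWW}, we associate with a two-tensor $\gamma$ the section
\begin{equation}
 \Phi(\gamma):=(\gamma_{ij}\,e^j\cdot\epsilon)\otimes e^i
\end{equation}
of $\cS\otimes\mathcal E$. The map $\Phi$ intertwines $\bn$ with the product connection, and it is isometric on real tensors.

\begin{theorem}\label{thm:bound}
If $(M,g,H)$ has a non-zero $\nabla^+$-parallel spinor, then
\begin{equation}\label{eq:weitz}
 -D^2\Phi(\gamma)=\Phi(L\gamma+\kappa^2\gamma).
\end{equation}
Consequently $L\geq-\kappa^2=-\lambda/4$, and for every variation $\gamma$,
\begin{equation}
 \Hess\lambda(\gamma,\gamma)\leq\tfrac18\lambda\,\|\gamma\|^2.
\end{equation}
\end{theorem}

\begin{proof}
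The first two terms of \eqref{eq:lich}, applied to $\Phi(\gamma)$, give $\Phi(\bn^*\bn\gamma+\kappa^2\gamma)$. On $\mathcal E$ we have $(F(e_a,e_b)\alpha)_i=-R^-_{abik}\alpha_k$. By \eqref{eq:bianchi}, the $e^i$-component of the third term is therefore
\begin{equation}
 \tfrac12R^+_{ikab}\,\gamma_{kl}\,e^a\cdot e^b\cdot e^l\cdot\epsilon.
\end{equation}
By \eqref{eq:integrability}, we may replace $e^a\cdot e^b\cdot e^l$ with the commutator $[e^a\cdot e^b,e^l]=2\delta_{bl}e^a-2\delta_{al}e^b$. The result is
\begin{equation}
 2R^+_{ikjl}\,\gamma_{kl}\,e^j\cdot\epsilon=-2(\mathring R\gamma)_{ij}\,e^j\cdot\epsilon,
\end{equation}
which proves \eqref{eq:weitz}. For real $\gamma$, it follows that
\begin{equation}
 \int_M\langle L\gamma,\gamma\rangle\,\dd\mu=\|D\Phi(\gamma)\|^2-\kappa^2\|\gamma\|^2.
\end{equation}
The bound on the Hessian follows from Theorem \ref{thm:lee}, since projecting onto divergence-free tensors does not increase the norm.
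\end{proof}

For $H=0$, this is the linear stability theorem of \cite{DWW}.

\subsection{Bismut--Hermitian--Einstein manifolds}

Let $(M,J,g)$ be a compact non-K\"ahler BHE manifold. We can take $\cS=\Lambda^{0,*}M$ with the Bismut connection, and $\epsilon=1$. Since $H^{0,3}=0$, the spinor $\cA\epsilon$ lies in $\Lambda^{0,1}M$. Hence there is a unique real vector field $\xi$ with
\begin{equation}\label{eq:xi}
 \cA\epsilon=\ii\kappa\,\xi^\flat\cdot\epsilon.
\end{equation}
By Theorem \ref{thm:dilatino}, $\xi$ is $\nabla^+$-parallel and has unit norm. It is therefore a Killing field with $\dd\xi^\flat=\iota_\xi H$. Thus it preserves $g$ and $H$, hence also $f$, and $\cL_\xi$ commutes with $L$. In dimension six, $\xi$ is, up to sign, the field $V_2$ of \cite{BCFM}. The complexified two-tensors have a basis of common eigentensors of $L$ and $\cL_\xi$.

\begin{theorem}\label{thm:window}
Let $\gamma\neq0$ be a complex two-tensor on a compact non-K\"ahler BHE manifold, with $L\gamma=\ell\gamma$ and $\cL_\xi\gamma=\ii q\gamma$. Then
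\begin{equation}
 \ell\geq|q|\,(|q|-2\kappa).
\end{equation}
\end{theorem}

\begin{proof}
The map $\Phi$ is injective on real tensors, so $\Phi(\gamma)$ and $\Phi(\bar\gamma)$ are not both zero. Replacing $(\gamma,q)$ with $(\bar\gamma,-q)$ if necessary, we assume $\psi:=\Phi(\gamma)\neq0$.

Since $\xi$ is parallel and $\xi(f)=0$, equation \eqref{eq:D} gives
\begin{equation}
 \{D,\xi^\flat\cdot\}=2\mathcal K,
 \qquad
 \mathcal K:=\nabla^+_\xi+\tfrac12\iota_\xi H\cdot,
\end{equation}
both on $\cS$ and on $\cS\otimes\mathcal E$. For every vector field $Y$,
\begin{equation}
 [\xi,Y]=\nabla^+_\xi Y-H(\xi,Y,\cdot)^\sharp=\nabla^-_\xi Y,
 \qquad
 [\tfrac12\iota_\xi H\cdot,Y^\flat\cdot]=-H(\xi,Y,\cdot)\cdot.
\end{equation}
Thus $\mathcal K$ acts on both indices of $\gamma$ as the Lie derivative:
\begin{equation}\label{eq:leibniz}
 \mathcal K\Phi(\gamma)=\Phi(\cL_\xi\gamma)+(\gamma_{ij}\,e^j\cdot\mathcal K\epsilon)\otimes e^i.
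\end{equation}

Consider the skew-adjoint operator $D':=D+\ii\kappa\,\xi^\flat\cdot$. It satisfies
\begin{equation}\label{eq:Dprime}
 D'^2=D^2+2\ii\kappa\mathcal K-\kappa^2,
 \qquad
 \{D',\xi^\flat\cdot\}=2\mathcal K+2\ii\kappa.
\end{equation}
By \eqref{eq:xi} we have $D'\epsilon=0$, so \eqref{eq:square} and \eqref{eq:Dprime} give $\mathcal K\epsilon=-\ii\kappa\epsilon$. Then $\mathcal K\psi=\ii(q-\kappa)\psi$ by \eqref{eq:leibniz}. Combining this with \eqref{eq:weitz} and \eqref{eq:Dprime}, we find
\begin{equation}
 -D'^2\psi=(\ell+2\kappa q)\psi,
 \qquad
 \{D',\xi^\flat\cdot\}\psi=2\ii q\psi.
\end{equation}
Pairing the second identity with $\psi$ gives $|q|\,\|\psi\|\leq\|D'\psi\|$. The first then yields $\ell+2\kappa q\geq q^2$.
\end{proof}

\begin{corollary}
On a compact non-K\"ahler BHE manifold, $\Hess\lambda\leq0$ on $\xi$-invariant variations. If the flow of $\xi$ at time $\pi/\kappa$ is the identity, then the soliton is linearly stable.
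\end{corollary}

\begin{proof}
The divergence-free part of a $\xi$-invariant tensor is $\xi$-invariant, so in the first case only $q=0$ occurs. In the second case $q\in2\kappa\mathbb Z$. In both, $\ell\geq0$.
\end{proof}

\section{Solitons on compact Lie groups}

Let $G$ be a compact simply connected Lie group with Lie algebra $\fg$ and a bi-invariant metric $g_0$. For $z\in\fg$, let $z^L$ and $z^R$ be the corresponding left- and right-invariant fields. Set $H_0(z_1^L,z_2^L,z_3^L)=-g_0([z_1,z_2],z_3)$. For the pair $(g_0,H_0)$, the fields $z^L$ are $\nabla^+$-parallel and the fields $z^R$ are $\nabla^-$-parallel.

\subsection{Construction}

Equip $E=TG\oplus T^*G$ with the projection $\pi\colon E\to TG$, the pairing $\langle X+\alpha,X+\alpha\rangle=\alpha(X)$, and the bracket
\begin{equation}
 [X+\alpha,Y+\beta]=[X,Y]+\cL_X\beta-\iota_Y\dd\alpha+H_0(X,Y,\cdot).
\end{equation}
We recall the following from \cite{Gu,GFS}. An orthogonal splitting $E=E_+\oplus E_-$ into a positive and a negative definite subbundle is the same as a metric $g$ and a two-form $b$. The bundle $E_\pm$ consists of the elements $Y^\pm=Y+\iota_Yb\pm g(Y,\cdot)$. The Bismut connections of $g$ and $H=H_0+\dd b$ are
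\begin{equation}\label{eq:gualtieri}
 \nabla^\pm_XY=\pi\bigl([X^\mp,Y^\pm]_\pm\bigr).
\end{equation}
A variation of the splitting corresponds to the tensor
\begin{equation}\label{eq:variation}
 \gamma(X,Y)=2\langle\dot Y^+,X^-\rangle.
\end{equation}

Let $\fd=\fg\oplus\fg$, with quadratic form $|z|^2-|z'|^2$. Using the lifts defined by $(g_0,H_0)$, send $(z,z')\in\fd$ to the section $(z^L)^+-(z'^R)^-$. This gives an isometric trivialization $E=G\times\fd$. By \eqref{eq:gualtieri}, the two copies of $\fg$ commute, and it follows that the bracket of constant sections is the Lie bracket of $\fd$. For $Z\in\fd$ we write $\hat Z=\pi(Z)$. These vector fields preserve the normalized Haar measure $\mu_0$.

Fix a Cartan subalgebra $\ft$ and let $\fr=\ft^\perp$. Put $\fr_+=\fr\oplus0$, $\fr_-=0\oplus\fr$ and $\fa=\ft\oplus\ft$. Every orthogonal splitting $\fa=\fu_+\oplus\fu_-$ into a positive and a negative definite subspace determines
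\begin{equation}
 \fd_\pm=\fr_\pm\oplus\fu_\pm,
\end{equation}
and hence a pair $(g,H)$ on $G$ with $[H]=[H_0]$. We call it a \emph{Cartan deformation} of $(g_0,H_0)$.

The map $Z\mapsto\hat Z$ identifies each of $G\times\fd_+$ and $G\times\fd_-$ with $(TG,g)$, isometrically up to the sign of the form on $\fd_-$. For $Z\in\fa$, the map $\ad Z$ preserves $\fd_+$ and $\fd_-$. We denote its restrictions by $A(Z)$ and $B(Z)$, and regard them as skew-symmetric endomorphisms of $TG$. Let $\{U_k\}$ and $\{W_l\}$ be orthonormal bases of $\fu_+$ and $\fu_-$. We use the same letters for the corresponding vector fields when taking metric duals.

\begin{proposition}\label{prop:cartan}
In the trivializations by $\fd_+$ and $\fd_-$, respectively,
\begin{equation}\label{eq:connections}
 \nabla^+=\dd+\sum_lW_l^\flat\otimes A(W_l),
 \qquad
 \nabla^-=\dd+\sum_kU_k^\flat\otimes B(U_k).
\end{equation}
Every Cartan deformation is a soliton, with $\mu=\mu_0$ and $\lambda=\frac16|H_0|^2_{g_0}$.
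\end{proposition}

\begin{proof}
We have $[\fr_-,\fd_+]\subset\fr_-$ and $[\fu_-,\fd_+]\subset\fr_+$. By \eqref{eq:gualtieri}, this gives the formula for $\nabla^+$, and the one for $\nabla^-$ is analogous. In particular, the endomorphisms $A_l:=A(W_l)$ are $\nabla^+$-parallel, the fields $\hat W_l$ are $\nabla^-$-parallel, and
\begin{equation}\label{eq:curvature}
 R^+=\sum_l\dd W_l^\flat\otimes A_l,
 \qquad
 \Rc^+(X,Y)=\sum_l\dd W_l^\flat(A_lY,X).
\end{equation}

Define $f'$ by $\ee^{-f'}\dd V_g=\dd\mu_0$. For $Z\in\fd_+$, the field $\hat Z$ preserves $\mu_0$, so
\begin{equation}
 \dd f'(\hat Z)=\operatorname{div}_g\hat Z=g(\nabla^+_{e_a}\hat Z,e_a)=\sum_lg(A_l\hat Z,\hat W_l).
\end{equation}
Since $\nabla^-\hat W_l=0$, we have $g(\nabla^+_X\hat W_l,Y)=H(X,\hat W_l,Y)=\dd W_l^\flat(X,Y)$. Therefore
\begin{equation}
 (\nabla^+_X\dd f')(Y)=\sum_l\dd W_l^\flat(X,A_lY)=-\Rc^+(X,Y).
\end{equation}
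By Lemma \ref{lem:gradient}, $(g,H)$ is a soliton and $f=f'$. The Cartan deformations form a connected manifold of critical points of $\lambda$, so $\lambda$ is constant on it.
\end{proof}

\subsection{The spectrum}

We regard a two-tensor as a function $G\to\fd_-\otimes\fd_+$, and identify the target with $\fg\otimes\fg$ by choosing isometries $\fu_\pm\cong\ft$. For $Z\in\fa$, let $T(Z)$ be the derivative along $\hat Z$. Let $A(Z)$ and $B(Z)$ act on the factors $\fd_+$ and $\fd_-$. These operators all commute, and they do not depend on the splitting of $\fa$. Put $N=T+A+B$.

By the Peter--Weyl theorem, the complex two-tensors have a basis consisting of elements $\gamma$ with the following properties. The components of $\gamma$ are matrix coefficients of the irreducible representation with some highest weight $\Lambda$, and
\begin{equation}
 N(z,z')\gamma=\ii\bigl(\nu(z)+\nu'(z')\bigr)\gamma.
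\end{equation}
Here each of $\nu,\nu'$ is the sum of a weight of this representation, or of its dual, and a weight of $\fg$. We say that $\gamma$ has \emph{type} $(\Lambda,\nu,\nu')$. The Laplacian $-\Delta_{g_0}$ acts on its components by the Casimir eigenvalue $C_\Lambda\geq|\Lambda|^2$.

\begin{theorem}\label{thm:spectrum}
For every Cartan deformation, a tensor of type $(\Lambda,\nu,\nu')$ is an eigentensor of $L$, with eigenvalue
\begin{equation}\label{eq:spectrum}
 C_\Lambda+\bigl|(\nu,\nu')|_{\fu_+}\bigr|^2-|\nu|^2.
\end{equation}
\end{theorem}

\begin{proof}
For linear maps $F,F'$ from $\fa$ to operators, write
\begin{equation}
 \tr_+(FF')=\sum_kF(U_k)F'(U_k),
 \qquad
 \tr_-(FF')=\sum_lF(W_l)F'(W_l).
\end{equation}
The difference $\tr_+-\tr_-$ is the trace with respect to the quadratic form of $\fa$, so it is independent of the splitting. Set $c_{kl}=g(\hat U_k,\hat W_l)$ and $\Delta_\fr=\sum_Z\hat Z^2$, where $Z$ runs over an orthonormal basis of $\fr_+$.

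An orthonormal basis $\{Z_a\}$ of $\fd_+$ gives an orthonormal frame of fields that preserve $\mu$. Hence $-\bn^*\bn=\sum_a(\bn_{\hat Z_a})^2$. We expand this using \eqref{eq:connections}. The derivatives of the connection coefficients add up to the $\mu$-divergences of $\hat U_k$ and $\hat W_l$, which vanish. We obtain
\begin{equation}\label{eq:rough}
 -\bn^*\bn=\Delta_\fr+\tr_+(T^2+2TB+B^2)+\tr_-(2TA+A^2)+2\sum_{k,l}c_{kl}A(W_l)B(U_k).
\end{equation}

Next we compute the curvature term. Let $Z,Z'\in\fd_-$. Then $[Z,Z']\in\fr_-\oplus\fa$, and $\langle[Z,Z'],V\rangle=-g(B(V)\hat Z,\hat Z')$ for $V\in\fa$. The component of $[Z,Z']$ in $\fa$ is thus
\begin{equation}
 \sum_lg(B(W_l)\hat Z,\hat Z')\,W_l-\sum_kg(B(U_k)\hat Z,\hat Z')\,U_k.
\end{equation}
The functions $g(\hat W_l,\hat Z)$ are constant, and they vanish for $Z\in\fr_-$. It follows that
\begin{equation}\label{eq:dW}
 \dd W_l^\flat(\hat Z,\hat Z')=-g(\hat W_l,[\hat Z,\hat Z'])=-g(C_l\hat Z,\hat Z'),
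 \qquad
 C_l:=B(W_l)-\sum_kc_{kl}B(U_k).
\end{equation}
By \eqref{eq:curvature}, $\mathring R=\sum_lA(W_l)C_l$. When we add $2\mathring R$ to \eqref{eq:rough}, the functions $c_{kl}$ cancel, leaving
\begin{align}
 -L&=\Delta_\fr+\tr_+(T^2+2TB+B^2)+\tr_-(2TA+A^2+2AB)\nonumber\\
 &=\Delta_\fr+\tr_+(N^2)-(\tr_+-\tr_-)(2TA+A^2+2AB).
\end{align}
Thus $L+\tr_+(N^2)$ is independent of the splitting. For $\fu_+=\ft\oplus0$, both connections in \eqref{eq:connections} are trivial and $L=-\Delta_{g_0}$. Comparing the two splittings gives \eqref{eq:spectrum}.
\end{proof}

To recognize divergence-free tensors, we use the following.

\begin{lemma}\label{lem:div}
Let $Z_\pm\in\fd_\pm\otimes\C$ satisfy $[Z_+,Z_-]=0$, and let $\varphi$ be a function with $\hat Z_+\varphi=\hat Z_-\varphi=0$. Then $\varphi\,\hat Z_-\otimes\hat Z_+$ is divergence-free.
\end{lemma}

\begin{proof}
The fields $\varphi\hat Z_\pm$ have vanishing $\mu$-divergence, and $\nabla^\pm_{\hat Z_\mp}\hat Z_\pm=0$ by \eqref{eq:gualtieri}.
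\end{proof}

\section{Examples}

Fix unit vectors $x,y\in\ft$ and a real number $s>0$, and put
\begin{equation}
 U=(x\cosh s,\ y\sinh s),
 \qquad
 W=(x\sinh s,\ y\cosh s).
\end{equation}
Let $M(x,y,s)$ be the Cartan deformation with $\fu_+=\R U\oplus(x^\perp\oplus0)$ and $\fu_-=\R W\oplus(0\oplus y^\perp)$, where the orthogonal complements are taken in $\ft$. Writing $p=\nu(x)$ and $p'=\nu'(y)$, the eigenvalue \eqref{eq:spectrum} becomes
\begin{equation}\label{eq:eigen}
 \ell=C_\Lambda+(p\cosh s+p'\sinh s)^2-p^2.
\end{equation}
By \eqref{eq:curvature} and \eqref{eq:dW},
\begin{equation}\label{eq:Rxy}
 R^+(X,Y)=-\sinh s\,\bigl(\cosh s-g(\hat U,\hat W)\sinh s\bigr)\,g\bigl((\ad y)X,Y\bigr)\,\ad x,
\end{equation}
where $\ad x$ acts through $\fd_+$ and $\ad y$ through $\fd_-$. Since $\hat U$ and $\hat W$ have unit norm, the curvature vanishes nowhere.

Our main case is $G=\SU(2)\times\SU(2)$, with $g_0$ the product of two unit spheres. We identify $\ft$ and $\ft^*$ with Euclidean $\R^2$, so that the weight lattice is $\mathbb Z^2$ and the roots are $(\pm2,0)$ and $(0,\pm2)$. Then
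\begin{equation}
 C_{(m,n)}=m(m+2)+n(n+2),
 \qquad
 \lambda=8,
 \qquad
 \kappa^2=2.
\end{equation}
We set $x_0=(1,-1)/\sqrt2$.

\begin{proposition}\label{prop:BHE}
For all $y$ and $s$, the soliton $M(x_0,y,s)$ on $S^3\times S^3$ is BHE, and the holonomy of $\nabla^+$ is contained in $\SU(2)$. In particular, it has $\nabla^+$-parallel spinors.
\end{proposition}

\begin{proof}
Consider the subspace of $\fd_+\otimes\C$ spanned by $U_1-\ii U_2$ and by the root vectors of $\fr_+\otimes\C$ with roots $(2,0)$ and $(0,2)$. It is maximal isotropic, so it is the $(1,0)$-space of a $g$-orthogonal almost complex structure $J$. It is a subalgebra of $\fd\otimes\C$, so $J$ is integrable. The map $\ad x_0$ preserves it, with eigenvalues $0$ and $\pm\ii\sqrt2$. By \eqref{eq:connections}, $\nabla^+$ preserves $J$ and has holonomy in $\SU(2)$. Being Hermitian with skew torsion, it is the Bismut connection of $(g,J)$.
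\end{proof}

\subsection{Unstable solitons with parallel spinors}

\begin{theorem}\label{thm:unstable}
On $S^3\times S^3$ the following hold.
\begin{enumerate}
\item Let $y=(1,1)/\sqrt2$. For every $s>0$, the BHE manifold $M(x_0,y,s)$ is linearly unstable, and its Morse index is at least $2(\ee^s-1)$.
\item Let $y=(1,0)$ and $\tanh s=1/\sqrt2$. Then the BHE manifold $M(x_0,y,s)$ has a non-zero divergence-free tensor $\gamma$ with $L\gamma=-\kappa^2\gamma$. Thus both inequalities of Theorem \ref{thm:bound} are attained.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_+\in\fr_+\otimes\C$ have root $(2,0)$, and let $Z_-\in\fr_-\otimes\C$ have root $(-2,0)$. For an integer $n\geq0$, choose a non-zero matrix coefficient $\varphi_n$ of the representation $\Lambda=(n,n)$, with weight $(n,-n)$ under $\ft\oplus0$ and weight $(-n,-n)$ under $0\oplus\ft$. Neither $(n+2,-n)$ nor $(-n-2,-n)$ is a weight of this representation, so $\hat Z_\pm\varphi_n=0$. By Lemma \ref{lem:div},
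\begin{equation}
 \gamma_n:=\varphi_n\,\hat Z_-\otimes\hat Z_+
\end{equation}
is divergence-free. It has $\nu=(n+2,-n)$ and $\nu'=(-n-2,-n)$.

In case (1), we have $p=-p'=\sqrt2\,(n+1)$, and \eqref{eq:eigen} gives
\begin{equation}
 \ell=2n(n+2)+2(n+1)^2(\ee^{-2s}-1)=2(n+1)^2\ee^{-2s}-2.
\end{equation}
This is negative when $n+1<\ee^s$, which holds for at least $\ee^s-1$ values of $n$. The tensors $\gamma_n$ and $\bar\gamma_n$ have distinct weights, so their real and imaginary parts are linearly independent. The claim follows from Theorem \ref{thm:lee}.

In case (2), take $n=0$. Then $p=\sqrt2$ and $p'=-2$, so $\ell=(\sqrt2\cosh s-2\sinh s)^2-2=-2$. We take $\gamma=\operatorname{Re}\gamma_0$.
\end{proof}

\begin{remark}
Arbitrarily close to these solitons there are pairs with $\lambda>8$. By monotonicity, the generalized Ricci flow starting at such a pair cannot converge to any Cartan deformation. Letting $s\to0$ in (1) shows that the Bismut-flat pair $(g_0,H_0)$ is not a local maximum of $\lambda$ either. Products with a flat circle or a flat two-torus give linearly unstable strong torsion $\mathrm{G}_2$ and $\mathrm{Spin}(7)$ manifolds, since the tensors $\gamma_n$ pull back to divergence-free eigentensors.
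\end{remark}

\begin{remark}
Without a parallel spinor, $\lambda$ does not bound $L$ from below. For $G=\SU(2)$ and $x=y$ we obtain solitons on $S^3$ with $\lambda=4$; compare \cite{St}. The analogues of $\gamma_n$ have eigenvalues $(n+2)^2\ee^{-2s}-2(n+2)$, whose minimum over $n$ tends to $-\infty$ with $s$.
\end{remark}

\subsection{Stable solitons without parallel spinors}

We return to an arbitrary group $G$ of rank at least two. We say that $y$ is \emph{generic} for $x$ if
\begin{equation}\label{eq:generic}
 \nu(x)+\nu'(y)\neq0
 \quad\text{for all integral weights $\nu,\nu'$ with $\nu'\neq0$.}
\end{equation}
This removes countably many affine hyperplanes from the unit sphere of $\ft$, so it holds for almost every $y$.

\begin{theorem}\label{thm:stable}
Suppose that no root vanishes on $x$, and that $y$ is generic for $x$. For all sufficiently large $s$, the soliton $M(x,y,s)$ satisfies $L\geq0$, and $\ker L$ consists of the constant tensors in $\fu_-\otimes\fu_+$. It is linearly stable and integrable.
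\end{theorem}

\begin{proof}
We first discard all but finitely many types, uniformly in $s$. From \eqref{eq:eigen},
\begin{equation}\label{eq:uniform}
 \ell=C_\Lambda+(p^2+p'^2)\sinh^2s+2pp'\sinh s\cosh s\geq|\Lambda|^2-(1-\ee^{-2s})|pp'|.
\end{equation}
Let $m_x(\Lambda)=\max_w|\Lambda(wx)|$, where $w$ runs over the Weyl group, and let $r$ be the largest length of a root. The weights of a representation lie in the convex hull of the Weyl orbit of its highest weight. Hence $|p|\leq m_x(\Lambda)+r$ and $|p'|\leq m_y(\Lambda)+r$.

Both $m_x(\Lambda)$ and $m_y(\Lambda)$ are at most $|\Lambda|$. If they both equal $|\Lambda|$ for some non-zero $\Lambda\in\ft^*$, then $y=\pm wx$ for some $w$, which contradicts \eqref{eq:generic}. By compactness of the unit sphere of $\ft^*$, there is $\eta>0$ with $m_x(\Lambda)m_y(\Lambda)\leq(1-\eta)|\Lambda|^2$ for all $\Lambda$. Now \eqref{eq:uniform} gives
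\begin{equation}
 \ell\geq\eta|\Lambda|^2-2r|\Lambda|-r^2.
\end{equation}
Thus $\ell>0$ for every $s$, except possibly for a finite set of types independent of $s$.

Consider one of these types. If $\nu'\neq0$, then $p+p'\neq0$ by \eqref{eq:generic}, and \eqref{eq:eigen} tends to $+\infty$ with $s$. If $\nu'=0$, then $\ell=C_\Lambda+p^2\sinh^2s\geq0$, with equality only for $\Lambda=0$ and $\nu(x)=0$. In that case $\nu$ is a weight of $\fg$, so $\nu=0$ by the assumption on $x$. The tensors of type $(0,0,0)$ are the constant tensors in $\fu_-\otimes\fu_+$. This proves the assertions about $L$ for large $s$.

Linear stability follows from Theorem \ref{thm:lee}. Since $L\geq0$, a divergence-free tensor in the kernel of $\Hess\lambda$ lies in $\ker L$. Replace $\fu_+$ with the graph of a small linear map $\fu_+\to\fu_-$. By Proposition \ref{prop:cartan} the result is again a soliton, and by \eqref{eq:variation} these variations give all of $\ker L$.
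\end{proof}

\begin{corollary}\label{cor:Q2}
The manifold $S^3\times S^3$ carries linearly stable integrable solitons for which neither $\nabla^+$ nor $\nabla^-$ has a non-zero parallel spinor on any open set. It also carries linearly stable integrable BHE structures that are not Bismut-flat.
\end{corollary}

\begin{proof}
Choose a unit vector $x=(x_1,x_2)$ with $0<x_1<x_2$, a vector $y$ generic for $x$, and $s$ large. Theorem \ref{thm:stable} applies. A $\nabla^+$-parallel spinor is annihilated by the curvature, hence by the spin lift of $\ad x$, because of \eqref{eq:Rxy}. This lift has eigenvalues $\ii(\pm x_1\pm x_2)\neq0$, so the spinor vanishes. By \eqref{eq:bianchi}, the same argument applies to $\nabla^-$ and $\ad y$, and $\pm y_1\pm y_2\neq0$ by \eqref{eq:generic}. For the second assertion, take $x=x_0$ and use Proposition \ref{prop:BHE}.
\end{proof}

Table \ref{tab:summary} collects the results of this section.

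\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|l|}
\hline
$x$ & $y$ & $s$ & Parallel spinors & Second variation\\
\hline
$x_0$ & $(1,1)/\sqrt2$ & $s>0$ & yes, BHE & Morse index $\geq2(\ee^s-1)$\\
$x_0$ & $(1,0)$ & $\tanh s=1/\sqrt2$ & yes, BHE & $L$ has eigenvalue $-\lambda/4$\\
$x_0$ & generic & large & yes, BHE & stable and integrable\\
$0<x_1<x_2$ & generic & large & no & stable and integrable\\
\hline
\end{tabular}
\medskip
\caption{The solitons $M(x,y,s)$ on $S^3\times S^3$. All of them have $[H]=[H_0]$ and $\lambda=8$.}
\label{tab:summary}
\end{table}

\section{Outlook}

In the presence of torsion, the constant $\kappa$ which allows the spinorial equations to have compact solutions also separates supersymmetry from stability. A parallel spinor gives exactly the bound $L\geq-\kappa^2$, and stable solitons need not have one.

Linear stability together with integrability is the hypothesis from which dynamical stability under the generalized Ricci flow is derived in \cite{Lee1,Lee3}. The solitons of Theorem \ref{thm:stable} satisfy it, while the Bismut-flat metric on $S^3\times S^3$ is not even a local maximum of $\lambda$. It would be interesting to know where the flow goes along the unstable directions of Theorem \ref{thm:unstable}, and which of the other BHE threefolds in \cite{ALL} are stable. By Theorem \ref{thm:window}, the latter problem only involves charges $0<|q|<2\kappa$.

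The stable solitons of Corollary \ref{cor:Q2} have no parallel spinors, but their Bismut holonomy is abelian. We do not know whether a stable soliton can have full holonomy $\mathrm{SO}(n)$.

\begin{thebibliography}{99}

\bibitem{Ach} B.~S. Acharya, \emph{Supersymmetry, Ricci flat manifolds and the string landscape}, J. High Energy Phys. \textbf{08} (2020), 128.

\bibitem{AF} I. Agricola and Th. Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. \textbf{328} (2004), 711--748.

\bibitem{ALL} V. Apostolov, A. Lahdili and K.-H. Lee, \emph{Pluriclosed 3-folds with vanishing Bismut Ricci form: general theory in the quasi-regular case}, arXiv:2601.04937.

\bibitem{Bi} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem{BF} P. Breitenlohner and D.~Z. Freedman, \emph{Stability in gauged extended supergravity}, Ann. Physics \textbf{144} (1982), 249--281.

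\bibitem{BCFM} B. Brienza, M.~K. Crisafio, A. Fino and D. Martelli, \emph{Spinorial geometry of Bismut--Hermitian--Einstein manifolds}, arXiv:2611.17195.

\bibitem{DWW} X. Dai, X. Wang and G. Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. \textbf{161} (2005), 151--176.

\bibitem{DGS} A. Donos, J.~P. Gauntlett and J. Sparks, \emph{$AdS_3\times(S^3\times S^3\times S^1)$ solutions of type IIB string theory}, Class. Quantum Grav. \textbf{26} (2009), 065009.

\bibitem{EL} C. Eloy and G. Larios, \emph{Nonsupersymmetric stable marginal deformations in $AdS_3/CFT_2$}, Phys. Rev. D \textbf{108} (2023).

\bibitem{FR} S. F\"orste and D. Roggenkamp, \emph{Current-current deformations of conformal field theories, and WZW models}, J. High Energy Phys. \textbf{05} (2003), 071.

\bibitem{GFJS} M. Garcia-Fernandez, J. Jordan and J. Streets, \emph{Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math. Pures Appl. \textbf{177} (2023), 329--367.

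\bibitem{GFS} M. Garcia-Fernandez and J. Streets, \emph{Generalized Ricci flow}, University Lecture Series 76, Amer. Math. Soc., 2021.

\bibitem{GHP} G.~W. Gibbons, S.~A. Hartnoll and C.~N. Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes, and cosmological event horizons}, Phys. Rev. D \textbf{67} (2003), 084024.

\bibitem{GK} A. Giveon and E. Kiritsis, \emph{Axial-vector duality as a gauge symmetry and topology change in string theory}, Nucl. Phys. B \textbf{411} (1994), 487--508.

\bibitem{Gu} M. Gualtieri, \emph{Branes on Poisson varieties}, in: The many facets of geometry, Oxford Univ. Press, 2010, 368--394.

\bibitem{HS} S.~F. Hassan and A. Sen, \emph{Marginal deformations of WZNW and coset models from $O(d,d)$ transformations}, Nucl. Phys. B \textbf{405} (1993), 143--165.

\bibitem{IP} S. Ivanov and G. Papadopoulos, \emph{Vanishing theorems and string backgrounds}, Class. Quantum Grav. \textbf{18} (2001), 1089--1110.

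\bibitem{KS} A. Kennon and J. Streets, \emph{The canonical symmetry reduction of string backgrounds}, preprint, 2025.

\bibitem{Lee1} K.-H. Lee, \emph{The stability of generalized Ricci solitons}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{Lee2} K.-H. Lee, \emph{The linear stability of non-K\"ahler Calabi--Yau metrics}, preprint, 2024.

\bibitem{Lee3} K.-H. Lee, \emph{Dynamical stability of pluriclosed and generalized Ricci solitons}, preprint, 2025.

\bibitem{OSW} T. Oliynyk, V. Suneeta and E. Woolgar, \emph{A gradient flow for worldsheet nonlinear sigma models}, Nucl. Phys. B \textbf{739} (2006), 441--458.

\bibitem{PR} F. Podest\`a and A. Raffero, \emph{New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group}, arXiv:2610.37102.

\bibitem{RV} A. Raffero and L. Vezzoni, \emph{On the dynamical behaviour of the generalized Ricci flow}, J. Geom. Anal. \textbf{31} (2021), 10498--10509.

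\bibitem{SV} P. \v{S}evera and F. Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Comm. Math. Phys. \textbf{375} (2020), 307--344.

\bibitem{St} J. Streets, \emph{Classification of solitons for pluriclosed flow on complex surfaces}, Math. Ann. \textbf{375} (2019), 1555--1595.

\bibitem{Wang} M.~Y. Wang, \emph{Preserving parallel spinors under metric deformations}, Indiana Univ. Math. J. \textbf{40} (1991), 815--844.

\end{thebibliography}

\end{document}
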